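# Breakdown of adiabaticity in weakly interacting Bose-Hubbard ladders of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** When bosons are swept from the higher-energy leg of a ladder to the other leg, the transfer efficiency is non-monotonic in both the sweep time and the intra-leg hopping. We prove both effects at weak interaction, with error bounds that hold from two rungs up to the thermodynamic limit. In long ladders the loss at the onset of breakdown is $\rho U^2F/v$, where $\rho$ is the filling, $U$ the interaction and $v$ the sweep rate. The function $F$ is explicit. It vanishes for $J_\parallel<J_\perp/4$, jumps at $J_\parallel=J_\perp/2$, and decays as $J_\parallel^{-1/2}$. We also calculate the Stückelberg oscillations and give a length beyond which they are washed out. At fixed size we follow the breakdown to sweep times of order $U^{-2}$, where its depth stays finite as $U\to0$. For two bosons on two rungs we obtain the whole limiting curve, including the return to adiabaticity.

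## I. Introduction

Cold atoms in optical lattices make it possible to watch a many-body system approach the adiabatic limit. Chen *et al.* [1] loaded bosons into one leg of a ladder and reversed the bias between the legs. When the filled leg starts at the higher energy (*inverse sweep*), the transferred fraction $n_R$ first rises and then falls with the sweep time $\tau$. This is the *breakdown of adiabaticity*. The same fraction has a minimum as a function of the hopping along the legs.

Ref. [1] identified the one-particle and two-particle decay channels responsible for the loss. It estimated their rates from the golden rule for a Luttinger liquid, and inserted them into an assumed rate equation. The breakdown was then reproduced by DMRG for up to 16 rungs [2], and the sweeps were studied with mean-field methods [3,4]. Related pair emission is known in coupled condensates [5] and in dressed gases [6].

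Tschischik, Haque and Moessner [7] found numerically that two bosons on two rungs already show both non-monotonicities, together with Stückelberg oscillations. They explained these qualitatively from the spectrum, and left open the interpolation between small and large ladders.

In this work we derive these effects from the microscopic Hamiltonian at weak coupling, for all sizes. The decay channels are those of Ref. [1]. The new results are the loss formulas, their dependence on hopping and length, and the control of their errors. We assume no condensate, low-energy theory or rate equation.

We take $N\ge2$ bosons on a periodic ladder with $L_s\ge2$ rungs. Up to a constant, the Hamiltonian of Ref. [7] is

$$H=K+\sum_x b_x^\dagger h(t)b_x+UV,\qquad h=\begin{pmatrix}\delta/2&-J_\perp\\-J_\perp&-\delta/2\end{pmatrix},\tag{1}$$

$$K=J\sum_{x,\sigma}(b_{x+1,\sigma}-b_{x\sigma})^\dagger(b_{x+1,\sigma}-b_{x\sigma}),\qquad V=\frac12\sum_{x,\sigma}b_{x\sigma}^{\dagger2}b_{x\sigma}^2 .$$

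Here $b_x=(b_{xL},b_{xR})^T$, $J\equiv J_\parallel>0$ and $0<U\le1$, in units $J_\perp=\hbar=1$. The bias is $\delta=\delta_0-vt$ with $v=2\delta_0/\tau$. The initial state $\Psi$ is the *interacting* ground state of the left leg. We write

$$\rho=N/L_s,\qquad \nu=(N-1)/L_s,\qquad \epsilon_k=2J(1-\cos k).$$

We treat the ends of the sweep in two ways.

- In an **abrupt sweep**, as in Ref. [7], $J_\perp=1$ throughout.
- In a **smooth sweep**, $J_\perp$ is a fixed smooth function of $\delta$ with values in $[0,1]$. It vanishes near $\pm\delta_0$ and equals 1 for $|\delta|\le\delta_1$, where $\delta_1>\max(2,8J)$. This removes the transients caused by the endpoints.

Section II introduces the resonances, and Section III states the main results. Section IV deduces the two non-monotonicities, and Section V treats the Stückelberg oscillations. Section VI summarizes and lists open problems. The proofs are in the appendices.

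## II. Dressed bands and resonances

Put $\Omega=(\delta^2+4J_\perp^2)^{1/2}$ and $\cos\theta=\delta/\Omega$, with $0\le\theta\le\pi$. The eigenvalues of $h$ are $\pm\Omega/2$, with eigenvectors

$$e_+=(\cos\tfrac\theta2,-\sin\tfrac\theta2),\qquad e_-=(\sin\tfrac\theta2,\cos\tfrac\theta2).$$

A boson that stays in the upper band is transferred. A boson that drops to the lower band ends on the left leg.

A collision can take two upper-band bosons at rest to momenta $\pm k$ while $j=1$ or $2$ of them drop. The corresponding form factors are

$$\mu_1=\sum_\sigma e_{-\sigma}e_{+\sigma}^3=\tfrac12\sin\theta\cos\theta,\qquad \mu_2=\sum_\sigma e_{-\sigma}^2e_{+\sigma}^2=\tfrac12\sin^2\theta .$$

With $\Phi(t)=\int_0^t\Omega\,dt'$, we define the pair amplitudes and their total weight,

$$A_j(\omega)=\int_0^\tau\mu_j\,e^{i(\omega t-j\Phi)}dt,\qquad S(\tau)=\frac1{L_s}\sum_k\sum_{j=1,2}|A_j(2\epsilon_k)|^2 .\tag{2}$$

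The collision is resonant when $j\Omega=2\epsilon_k$. If $\epsilon_k>j$, this happens twice during the sweep, at $\sin\theta=j/\epsilon_k$. At these points we set

$$\gamma_j(k)=\frac{4\pi\mu_j^2}{j|\cos\theta|},\qquad\text{that is,}\quad \gamma_1=\pi\sin^2\theta\,|\cos\theta|,\quad \gamma_2=\frac{\pi\sin^4\theta}{2|\cos\theta|}.\tag{3}$$

For $\epsilon_k<j$ we set $\gamma_j=0$. The area between the two crossing levels and the total resonance strength are

$$\mathcal A_j(k)=\int\max(2\epsilon_k-j\Omega,0)\,d\delta,\qquad F_{L_s}=\frac1{L_s}\sum_{k,j}\gamma_j(k).$$

Replacing the momentum sum by an integral gives

$$F(J)=4\int_2^{8J}\frac{\sqrt{\Omega^2-4}\;d\Omega}{\Omega^{7/2}\sqrt{8J-\Omega}}+8\int_2^{4J}\frac{d\Omega}{\Omega^{7/2}\sqrt{(\Omega^2-4)(4J-\Omega)}} .\tag{4}$$

An integral is omitted if its upper limit is below 2.

## III. Transfer efficiency of Bose-Hubbard ladders

### A. Ladders of arbitrary size

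Let $P_0(\tau)$ be the loss probability of a single particle. In a smooth sweep, $h$ is diagonal near the endpoints and can be made constant there without changing $P_0$. The adiabatic theorem for smooth gapped Hamiltonians that are constant near the endpoints [8] then gives $P_0=O(\tau^{-n})$ for every $n$.

**Result 1:** *Fix $J$, a smooth sweep profile and a range of fillings $0<\rho_-\le\rho\le\rho_+$. There is a constant $C$, independent of $N$, $L_s$, $U$ and $\tau$, such that for $1\le\tau\le U^{-1/14}$*

$$\left|\sqrt{1-n_R(\tau)}-U\sqrt{\nu S(\tau)}\right|\le2\sqrt{P_0(\tau)}+CU.\tag{5}$$

The proof is in Appendices A and B. Resonances make $S$ of order $\tau$, so the error is relatively small for slow sweeps.

Ordinary perturbation theory for the wavefunction cannot give Eq. (5), because the perturbation is extensive. We instead expand a single local field operator and bound the remainder through local particle numbers.

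Appendix C evaluates $S$ for long ladders. Let $J\ne\frac14,\frac12$ and fix $0<\eta<\frac1{14}$. Then, as $U\to0$,

$$1-n_R=\frac{\rho U^2}{v}\,[F(J)+o(1)],\tag{6}$$

uniformly for $U^{-\eta}\le\tau\le U^{-1/14}$ and $L_s\ge5J\tau$. In particular, the thermodynamic limit may be taken first.

### B. Slower sweeps at fixed size

At fixed size we can reach sweeps with finite

$$\lambda=U^2/v .$$

We now use abrupt sweeps with $\delta_0>4JN$. We exclude the finitely many $J$ at which two distinct levels of the $U=0$ system touch at $\delta=0$. Let $\langle n_R\rangle$ be the average over sweep times in $[\tau,\tau+U^{-1/2}]$. This interval contains many oscillations, while $\lambda$ changes negligibly across it.

**Result 2:** *There is a constant $C=C(N,L_s,J)$ such that, for fixed $0<\lambda\le1$,*

$$\limsup_{U\to0}\big|1-\langle n_R\rangle-\nu\lambda F_{L_s}\big|\le C\,(\lambda^{7/6}+\delta_0^{-1}).\tag{7}$$

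### C. The minimal ladder

For $N=L_s=2$ we obtain the efficiency at every $\lambda$. Let $J\neq\frac14,\frac12$ and define

$$p=e^{-\lambda\gamma_1(\pi)/4},\qquad q=e^{-\lambda\gamma_2(\pi)/8}.$$

**Result 3:** *As $U\to0$ at fixed $\lambda>0$, up to errors $o(1)+O(\delta_0^{-1})$,*

$$n_R=\tfrac12+\tfrac12\left|pq+p(1-q)e^{i\phi_2}+(1-p)e^{i\phi_1}\right|^2-2p^2q(1-q)\sin^2\tfrac{\phi_2}2 .\tag{8}$$

*The phases are $\phi_j=\mathcal A_j(\pi)/v$, plus offsets that vary by $o(1)$ across the averaging interval. To the same accuracy,*

$$\langle n_R\rangle=\tfrac12\left[1+(1-p)^2+p^2(1-2q)^2\right].\tag{9}$$

Results 2 and 3 are proved in Appendix D.

## IV. The two non-monotonicities

### A. Dependence on sweep time

**Breakdown at every size:** Let $J>\frac13$, or let $J>\frac14$ with $L_s$ even. Then there is a $U_0>0$, *independent of size*, such that the efficiency of a smooth sweep is non-monotonic in $\tau$ for every $0<U<U_0$.

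To show this we compare three sweep times. First, $n_R\to0$ as $\tau\to0$. Second, take $\tau_1=U^{-1/40}$. The trivial bound $S\le C\tau^2$ and Eq. (5) give

$$1-n_R(\tau_1)\le CU^{2-1/20}.$$

For the third time, choose a closed arc of momenta around $\pi$ on which $\epsilon_k>1$. If $J>\frac13$, take the arc $|k|\ge2\pi/3$. For all the lengths considered, the arc contains a fraction of the allowed momenta that is bounded below.

On this arc $\gamma_1$ and $\mathcal A_1$ are also bounded below. Equation (10) below therefore shows that the mean of $S$ over $[T,2T]$ is at least $cT$ for large $T$, with $c>0$. Take $2T=U^{-1/14}$. By Eq. (5), some $\tau_2\in[T,2T]$ satisfies

$$1-n_R(\tau_2)\ge c'U^{2-1/14},\qquad c'>0 .$$

For small $U$ we thus have $\tau_2>\tau_1$ and $n_R(\tau_2)<n_R(\tau_1)$.

**Depth of the breakdown:** At fixed size with $F_{L_s}>0$, choose $\lambda$ small and then $\delta_0$ large in Eq. (7). The loss then stays bounded away from zero as $U\to0$. Weakening the interaction postpones the breakdown but does not remove it.

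The averaged loss grows initially as $\tau/\tau_b$, with

$$\tau_b=\frac{2\delta_0}{\nu U^2F_{L_s}} .$$

At weak coupling this replaces the estimate of Ref. [7], which compared couplings of order $J_\perp^N$ and $J_\perp^{N-1}U$.

**Return to adiabaticity:** Equation (9) tends to 1 both for $\lambda\to0$ and for $\lambda\to\infty$. Between these limits there are three cases.

- For $J<\frac14$ we have $p=q=1$, and there is no dip.
- For $\frac14<J<\frac12$ we have $\langle n_R\rangle=1-p(1-p)$. The minimum is exactly $\frac34$, reached at $\lambda=4\ln2/\gamma_1(\pi)$.
- For $J>\frac12$ both channels contribute. As $J$ decreases to $\frac12$, the ratio $\gamma_2/\gamma_1$ diverges, so $q=\frac12$ is reached while $p\to1$. Equation (8) then becomes $n_R=\cos^2(\phi_2/2)$.

In the last case an arbitrarily weak interaction can suppress the transfer almost completely.

### B. Dependence on intra-leg hopping

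The function (4) vanishes for $J<\frac14$. Expanding the integrands at the thresholds and at large $J$ gives

$$F\simeq2\sqrt2\,\pi\,(J-\tfrac14)\quad(J\downarrow\tfrac14),\qquad F(\tfrac12{+})-F(\tfrac12{-})=\frac{\pi}{2\sqrt2},$$

$$F\simeq\frac{4+3\sqrt2}{16}\,\frac{B(\frac34,\frac32)}{\sqrt J}\quad(J\to\infty),$$

where $B$ is the Euler beta function.

We can therefore choose $J_1<\frac14<J_2<J_3$ with $F(J_2)>F(J_3)>F(J_1)=0$, and a profile with $\delta_1>8J_3$. By Eq. (6), the efficiency at fixed $\tau$ is lower at $J_2$ than at either $J_1$ or $J_3$. This proves the second non-monotonicity for long ladders.

The same argument applies to $\langle n_R\rangle$ at fixed size through Eq. (7). Indeed, $F_{L_s}$ vanishes for small $J$, is positive for $J>\frac13$, and is $O(J^{-2})$ at large $J$.

Physically, a narrow band cannot absorb the energy $\Omega\ge2J_\perp$, while a wide band has a low density of final states. The minimum therefore needs neither the mean-field loop nor the nearby Mott transition invoked in Ref. [1]. The threshold $\frac14$ may be compared with the onset $J_\parallel\gtrsim0.2$ found numerically at $U=1$ in Ref. [7].

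## V. Stückelberg oscillations

Stationary phase (Appendix C) gives

$$|A_j(2\epsilon_k)|^2=\frac{\gamma_j(k)}{v}\left[1+(-1)^j\sin\frac{\mathcal A_j(k)}v\right]+O(\sqrt\tau),\tag{10}$$

uniformly when $\epsilon_k$ stays away from $j$.

Ref. [7] identified the oscillation frequencies with areas in the spectrum. Equations (5) and (10) also give the amplitudes and phases. The two channels have opposite signs because $\mu_1$ is odd in $\delta$ and $\mu_2$ is even.

For slower sweeps with $J>\frac12$, Eq. (8) contains exactly three frequencies in $\tau$. They are $\mathcal A_1$, $\mathcal A_2$ and $\mathcal A_1-\mathcal A_2$, each divided by $2\delta_0$. This agrees with the count of three Fourier peaks reported in Ref. [7] at $J=0.85$.

Equation (2) interpolates between short and long ladders. For $L_s\ge5J\tau$, the quantity $S$ equals its infinite-length value up to an error exponentially small in $\tau$, and the oscillations disappear at leading order. The two emitted bosons separate with relative speed at most $4J$. In such a ladder they cannot travel around the ring and meet again at the second resonance.

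## VI. Summary and conclusion

We have proved both non-monotonicities of the inverse sweep for weakly interacting ladders. One formula, with a size-independent error, connects the oscillating efficiency of a few rungs to the smooth loss law of the infinite system. At fixed size the breakdown reaches finite depth at $\tau\sim U^{-2}$, and for the minimal ladder its full shape is explicit.

Several questions remain open. The size-independent result covers only the onset of breakdown, where the loss is small. We have not optimized its exponent $\frac1{14}$ or evaluated its constant. Following the infinite ladder to a loss of order one would require control of repeated collisions. Finally, the thresholds refer to order $U^2$. For $N>2$, collisions of more particles may cause losses below them at longer times.

## Appendix A: Local particle numbers

In Appendices A and B, constants are independent of $N$, $L_s$, $U$ and $\tau$. The operator $n_x$ counts the bosons on rung $x$. Note that $\nu\ge\rho_-/2$.

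Let $Q$ be a product of $d$ creation or annihilation operators at rungs $x_1,\dots,x_d$. Then $Q^\dagger Q\le(d+\sum_in_{x_i})^d$. In a translation-invariant state $\psi$ this gives

$$\|Q\psi\|^2\le C_d\langle(1+n_0)^d\rangle .\tag{A1}$$

**Energy bounds:** Write $a_x=b_{xL}$ and $g_m=\|a_0^m\Psi\|^2$. The ground state $\Psi$ is unique and translation invariant. Using the uniform condensate as a trial state gives

$$J\|(a_1-a_0)\Psi\|^2+\tfrac U2g_2\le\tfrac U2\rho\nu .\tag{A2}$$

Let $E_n$ be the ground-state energy of $n$ bosons on one leg. By the Perron-Frobenius theorem, it is also the minimum over unsymmetrized wavefunctions. Adding one particle in the constant orbital shows that $E_n\le E_{n-1}+U\rho$ for $n\le N$.

**Ground-state moments:** We show that $g_m\le C_m$. The case $m>N$ is trivial. For $\mathbf x\in\mathbb Z^m$, with sites read periodically, put $\Psi_{\mathbf x}=a_{x_1}\cdots a_{x_m}\Psi$ and $R_m(\mathbf x)=\|\Psi_{\mathbf x}\|^2$. Commuting the annihilators through the leg Hamiltonian gives

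$$E_N\Psi_{\mathbf x}=\Big(K+UV-J\Delta+U\sum_in_{x_i}+U\sum_{i<l}\delta_{x_ix_l}\Big)\Psi_{\mathbf x},$$

where $\Delta$ is the lattice Laplacian in $\mathbf x$. Take the inner product with $\Psi_{\mathbf x}$. Use $K+UV\ge E_N-mU\rho$ in this sector, and $2\,\mathrm{Re}\langle\Psi_{\mathbf x},\Psi_{\mathbf y}\rangle\le R_m(\mathbf x)+R_m(\mathbf y)$. The result is

$$U\sum_i\|a_{x_i}\Psi_{\mathbf x}\|^2\le\left(\tfrac J2\Delta+mU\rho\right)R_m(\mathbf x).\tag{A3}$$

Let $\varphi(x)\propto e^{-\sqrt U|x|}$ be a probability distribution on $\mathbb Z$. It satisfies $\Delta\varphi\le2U\varphi$. Write $\mathbb E$ for the average with weight $\prod_i\varphi(x_i)$. Averaging Eq. (A3) and summing by parts gives

$$\mathbb E\|a_{x_1}\Psi_{\mathbf x}\|^2\le(J+\rho)\,\mathbb ER_m .$$

Next use $a_x^\dagger a_y^\dagger a_ya_x\le\frac12(n_x^2+n_y^2)$ and $n_x^2=a_x^{\dagger2}a_x^2+n_x$ in two of the arguments of $R_{m+1}$. This yields

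$$\mathbb ER_{m+1}\le(J+\rho+1)\,\mathbb ER_m .$$

Since $R_1=\rho$, all these averages are bounded.

It remains to pass from averages to pointwise values. The right side of Eq. (A3) is nonnegative, and $e^{s\Delta}$ preserves positivity. Hence $e^{s(J\Delta/2+mU\rho)}R_m$ is nondecreasing in $s$. Taking $s=1/U$ gives

$$g_m\le e^{m\rho}\sum_{\mathbf x}R_m(\mathbf x)\prod_i\kappa(x_i),\qquad \kappa(x)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ikx-(J/U)(1-\cos k)} .$$

Shifting $k$ by $i\sqrt U\,\mathrm{sgn}\,x$ shows that $\kappa(x)\le C\sqrt Ue^{-\sqrt U|x|}\le C'\varphi(x)$. Therefore $g_m\le C_m$, and all moments of $n_0$ in $\Psi$ are bounded.

**Moving an annihilator:** From now on $|x|$ denotes distance on the ring. Equation (A2) gives $\|(a_x-a_y)\Psi\|\le C|x-y|\sqrt U$. Combining $\|Q\xi\|^2\le\|\xi\|\,\|Q^\dagger Q\xi\|$ with Eq. (A1), we get

$$\|Q(a_x-a_y)\Psi\|\le C_d|x-y|^{1/2}U^{1/4}.\tag{A4}$$

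On a block of $\ell\le L_s$ sites, it follows that $R_2(x,y)=g_2+O(\ell^{1/2}U^{1/4})$. Let $N_\ell$ be the particle number in the block. The block average of $R_2$ is

$$\langle N_\ell^2-N_\ell\rangle/\ell^2\ge\rho^2-\rho/\ell .$$

Choose $\ell=\min(L_s,\lceil U^{-1/6}\rceil)$. Together with the upper bound in Eq. (A2), this gives

$$g_2=\rho\nu+O(U^{1/6}).\tag{A5}$$

**Moments during the sweep:** Here we use the weighted-number method of bosonic propagation bounds [9]. Let $Z=1+\sum_xe^{-|x|/\tau}n_x$. Only $K$ fails to commute with $Z$.

A hop across the bond $(x,x+1)$ has a matrix element at most $C(n_x+n_{x+1})$. It changes $Z^m$ by at most $C_m\tau^{-1}e^{-|x|/\tau}Z^{m-1}$. In the occupation basis, the absolute row sums of $[K,Z^m]$ are thus at most $C_mZ^m/\tau$. The inequality $2|\psi_\alpha\psi_\beta|\le|\psi_\alpha|^2+|\psi_\beta|^2$ then gives

$$\left|\frac{d}{dt}\langle Z^m\rangle\right|\le \frac{C_m}\tau\langle Z^m\rangle .$$

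Initially $\langle Z^m\rangle\le C_m\tau^m$, by Minkowski's inequality. Gronwall's inequality and Eq. (A1) now give

$$\|Q\psi(t)\|\le C_d\,\tau^{d/2}\qquad(0\le t\le\tau).\tag{A6}$$

## Appendix B: Proof of Result 1

**Free propagation:** Let $G_t(x)=L_s^{-1}\sum_ke^{ikx-i\epsilon_kt}$, so that $\sum_xG_t(x)=1$. On the infinite chain, Parseval's identity gives $\|x^rG_t\|_2\le C\tau^r$ for $|t|\le\tau$ and $r=0,1,2$. The Cauchy-Schwarz inequality with weight $(\tau^2+x^2)^2$ yields

$$\sum_x|G_t(x)|\le C\tau^{1/2},\qquad\sum_x|x|^{1/2}|G_t(x)|\le C\tau .\tag{B1}$$

The ring kernel is the periodization of the infinite one, so it obeys the same bounds.

**Rotating frame:** Let $u(t)$ and $w(t)$ solve the two-level Schrödinger equation with Hamiltonian $h(t)$, starting from $(1,0)$ and $(0,1)$. In the frame that follows this evolution, the Hamiltonian is $K+UV(t)$. Here $b_{x\sigma}$ is replaced by

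$$B_{x\sigma}=u_\sigma a_x+w_\sigma c_x,$$

and $c_x\Psi=0$. We have $\rho(1-n_R)=\|B_{0L}\psi(\tau)\|^2$ and $|u_L(\tau)|^2=P_0$. Therefore

$$\left|\sqrt{1-n_R}-\rho^{-1/2}\|c_0\psi(\tau)\|\right|\le2\sqrt{P_0}.\tag{B2}$$

Let $\mathcal U(t)$ be the propagator in this frame, and put $\xi=\mathcal U(\tau)^\dagger c_0\psi(\tau)$. Integrating the Heisenberg equation for $c_x$ gives exactly

$$\xi=-iU\int_0^\tau dt\sum_yG_{\tau-t}(y)\,\mathcal U(t)^\dagger T_y\,\mathcal U(t)\Psi,\qquad T_y=\sum_\sigma w_\sigma^*B_{y\sigma}^\dagger B_{y\sigma}^2,\tag{B3}$$

where $u$ and $w$ in $T_y$ are taken at time $t$.

**Removing the interacting evolution:** Duhamel's formula reads

$$\mathcal U(t)^\dagger T_y\,\mathcal U(t)-e^{iKt}T_ye^{-iKt}=iU\int_0^tds\;\mathcal U(s)^\dagger\left[V(s),e^{iK(t-s)}T_ye^{-iK(t-s)}\right]\mathcal U(s).$$

Since $V$ is on-site, the commutator is a sum of monomials of degree five. By Eq. (B1), the absolute values of their coefficients sum to at most $C\tau^{3/2}$. By Eq. (A6), the right side acting on $\Psi$ has norm at most $CU\tau\cdot\tau^{3/2}\cdot\tau^{5/2}=CU\tau^5$. Using the free evolution in Eq. (B3) therefore changes $\xi$ by at most $CU^2\tau^{13/2}$.

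**Using the coherence of the initial state:** Write $a_y(t)=\sum_zG_t(y-z)a_z$, and likewise for $c_y(t)$. Then

$$e^{iKt}T_ye^{-iKt}\Psi=\left[\tilde\mu_1a_y^\dagger(t)+\tilde\mu_2c_y^\dagger(t)\right]a_y(t)^2\Psi,$$

$$\tilde\mu_1=\sum_\sigma w_\sigma^*|u_\sigma|^2u_\sigma,\qquad\tilde\mu_2=\sum_\sigma w_\sigma^{*2}u_\sigma^2 .$$

We replace $a_y(t)^2$ by $a_0^2$, using $\sum_zG_t(z)=1$ and Eq. (A4) for each annihilator. The error contains four kernels. Since $|z|^{1/2}\le|y|^{1/2}+|y-z|^{1/2}$, only one kernel in each term carries a distance weight. The change in $\xi$ is therefore at most

$$CU\tau\cdot U^{1/4}\cdot\tau^{3/2}\cdot\tau=CU^{5/4}\tau^{7/2}.$$

Both errors are $O(U)$ for $\tau\le U^{-1/14}$. Summing over $y$, we obtain

$$\xi=-iU\sum_z\left[f_1(z)a_z^\dagger+f_2(z)c_z^\dagger\right]a_0^2\Psi+O(U),\qquad f_j(z)=\int_0^\tau\tilde\mu_j\,G_{\tau-2t}(z)\,dt .$$

**The norm:** Normal ordering shows that the squared norm of the sum over $z$ is

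$$g_2\left(\|f_1\|_2^2+\|f_2\|_2^2\right)+\Big\|\sum_zf_1(z)^*a_za_0^2\Psi\Big\|^2.\tag{B4}$$

The two-level adiabatic theorem gives $u=e^{-i\Phi/2}e_++O(1/\tau)$ and $w=e^{i\Phi/2}e_-+O(1/\tau)$, uniformly in $t$. Hence $\tilde\mu_j=\mu_je^{-ij\Phi}+O(1/\tau)$. By Parseval's identity,

$$\left(\|f_1\|_2^2+\|f_2\|_2^2\right)^{1/2}=\sqrt S+O(1).$$

In the last norm of Eq. (B4), replacing $a_z$ by $a_0$ costs at most $CU^{1/4}\tau^2=O(1)$. What remains is $\sqrt{g_3}\,|\int\tilde\mu_1dt|$. This is $O(1)$ by one integration by parts, since $\Omega\ge2$.

Thus $\|\xi\|=U\sqrt{g_2S}+O(U)$. By Eq. (A5) and $\sqrt S\le C\tau$, we may replace $g_2$ by $\rho\nu$ within the same error. Equation (B2) now gives Eq. (5). ∎

## Appendix C: Evaluation of the pair amplitudes

**Stationary phase:** Let $\omega=2\epsilon_k$. If $\epsilon_k<j$, the phase in Eq. (2) has no stationary point, and $A_j=O(1)$.

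If $\epsilon_k>j$, there are two stationary points, both in the region where $J_\perp=1$. The second derivative of the phase is $+jv|\cos\theta|$ at the first and $-jv|\cos\theta|$ at the second. The phase advances by $\mathcal A_j/v$ between them, and $\mu_j$ changes by the factor $(-1)^j$. Up to an overall phase,

$$A_j=|\mu_j|\sqrt{\frac{2\pi}{jv|\cos\theta|}}\left[e^{i\pi/4}+(-1)^je^{i\mathcal A_j/v-i\pi/4}\right]+O(1).$$

Squaring gives Eq. (10).

**Independence of length:** Written as a double time integral, $S$ depends on $L_s$ only through

$$G_{2r}(0)=\sum_nG^\infty_{2r}(nL_s),\qquad|r|\le\tau,$$

where $G^\infty$ is the infinite-chain kernel. Shifting $k$ by $\pm i$ gives $|G_{2r}^\infty(x)|\le e^{4J\tau\sinh1-|x|}$. Since $4\sinh1<5$, the terms with $n\ne0$ are exponentially small in $\tau$ when $L_s\ge5J\tau$. Up to this error,

$$S=\sum_j\int_0^{8J}D(\omega)|A_j(\omega)|^2d\omega,\qquad D(\omega)=\frac1{\pi\sqrt{\omega(8J-\omega)}} .$$

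**Slow sweeps:** The Fourier transform of the measure $|A_j|^2d\omega/(2\pi\tau)$ is the autocorrelation of $\mu_je^{-ij\Phi}$, divided by $\tau$. At fixed lag $r$ it tends to $\int_0^1\mu_j^2e^{-ij\Omega r}ds$, where $s=t/\tau$. By Lévy's continuity theorem, the measure converges weakly to the distribution of $j\Omega(s)$ with weight $\mu_j^2\,ds$. This limit has no atoms.

For $J\ne\frac14,\frac12$, Eq. (10) bounds $|A_j|^2/\tau$ near both band edges. Small neighborhoods of the integrable singularities of $D$ therefore contribute uniformly little. It follows that

$$vS\to2\pi\sum_j\int_{j\Omega<8J}\mu_j^2\,D(j\Omega)\,d\delta .$$

The substitution $\delta=\pm\sqrt{\Omega^2-4}$ turns the right side into Eq. (4). In the range of Eq. (6) we also have $P_0=O(U^2)$ and $\nu/\rho\to1$. Equation (6) then follows from Eq. (5).

## Appendix D: Finite ladders at $\tau\sim U^{-2}$

Composing the transfer matrices of separate crossings is a standard approximation [10]. We first show that it becomes exact in our limit. Constants may now depend on $N$, $L_s$ and $J$. We work at zero total momentum.

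**Dressed frame:** Let $a$ and $c$ now denote the instantaneous upper and lower bands, and let $\hat\jmath$ count the lower-band bosons. The Hamiltonian is $H_0+X$, where

$$H_0=K+\Omega\,(N/2-\hat\jmath).$$

The perturbation $X$ consists of $UV$ and an $O(v)$ term from the rotation of the basis. At fixed $\lambda$, both $X$ and $\partial_\delta X$ are $O(U)$.

Label the joint eigenspaces of $(\hat\jmath,K)$ by $\alpha$, with projections $P_\alpha$ and energies $E_\alpha$. The space $(0,0)$ is spanned by the upper-band condensate $|0\rangle$. Replacing $\Psi$ by $|0\rangle$, and $1-n_R$ by $\langle\hat\jmath\rangle/N$, costs $o(1)+O(\delta_0^{-1})$.

By assumption, the levels cross transversally at finitely many points $\delta_r$. We surround these by windows $|\delta-\delta_r|\le M\sqrt v$, with $M/\sqrt\lambda$ large. The windows are kept fixed when averaging over $\tau$.

**Between the windows:** Let $d=\min(1,\min_r|\delta-\delta_r|)$. Distinct levels are separated by at least $cd$, which is much larger than $U$. The resolvent formula for spectral projections [11] provides a unitary $\mathcal S(\delta)$ that block-diagonalizes $H_0+X$, with

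$$\|\mathcal S-1\|\le CU/d,\qquad\|\partial_\delta\mathcal S\|\le CU/d^2 .$$

We drop the term generated by the time dependence of $\mathcal S$. This costs at most $\int CUd^{-2}\,d\delta=O(\sqrt\lambda/M)+o(1)$. Setting $\mathcal S=1$ at the ends of each interval costs the same.

The remaining propagator is $e^{-i\int H_0dt}\,Y$, where $Y$ is a block-diagonal unitary with a generator of size $O(U)$. Across the averaging interval, $Y$ changes by $O(U^{1/2})$.

**Inside a window:** Put $y=\sqrt v\,(t-t_r)$ and use the interaction picture of $H_0$. Terms connecting levels that are not degenerate at $\delta_r$ oscillate at frequencies of order $v^{-1/2}$. They vanish as $U\to0$, by the Riemann-Lebesgue lemma applied to the uniformly convergent Dyson series. The limiting propagator on $[-M,M]$ solves

$$i\partial_yW=\sqrt\lambda\sum_{E_\alpha(\delta_r)=E_\beta(\delta_r)}e^{i(j_\alpha-j_\beta)y^2\cos\theta_r/2}\,P_\alpha VP_\beta\,W .\tag{D1}$$

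The whole sweep is thus an ordered product of the matrices $W$, the matrices $Y$ and the dynamical phases, up to an error $O(\sqrt\lambda/M)+o(1)$.

**Proof of Result 2:** It suffices to treat small $\lambda$. Expand the product to first order in the couplings of Eq. (D1). The remainder is $O(M^2\lambda)$. With $M=\lambda^{-1/6}$, the total error in the state is $O(\lambda^{2/3})$.

In terms of momentum modes, the part of $V|0\rangle$ with $\hat\jmath>0$ is

$$\frac1{L_s}\sum_k\left(\mu_1c_k^\dagger a_{-k}^\dagger+\tfrac12\mu_2c_k^\dagger c_{-k}^\dagger\right)a_{k=0}^2|0\rangle .$$

Let $m_\epsilon$ be the number of momenta with $\epsilon_k=\epsilon>0$. The component in the space $(j,2\epsilon)$ has squared norm $m_\epsilon\mu_j^2N(N-1)/(jL_s^2)$. The integral over $y$ has modulus $\sqrt{2\pi/(j|\cos\theta|)}+O(1/M)$.

Each such space with $\epsilon>j$ is reached at two crossings. Their interference term is $e^{i\mathcal A_j/v}$ times a factor that varies by $o(1)$, so it averages to zero. Adding the two probabilities with weight $j/N$ gives

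$$2\cdot\frac jN\cdot\lambda\cdot\frac{m_\epsilon\mu_j^2N(N-1)}{jL_s^2}\cdot\frac{2\pi}{j|\cos\theta|}=\nu\lambda\,\frac{m_\epsilon\gamma_j}{L_s}.$$

The sum over all spaces is $\nu\lambda F_{L_s}$. The amplitudes are $O(\lambda^{1/2})$, so the error in the loss is $O(\lambda^{7/6})$. ∎

**Proof of Result 3:** There are six levels $(j,K)$, with $j=0,1,2$ and $K=0,8J$. Each is one-dimensional. Their only crossings are the following.

| Position | Levels | Modulus of the matrix element of $V$ | Probability of keeping the label |
|---|---|---|---|
| $\Omega=8J$ | $(0,0)$ and $(1,8J)$ | $\lvert\mu_1\rvert/\sqrt2$ | $p$ |
| $\Omega=8J$ | $(1,0)$ and $(2,8J)$ | $\lvert\mu_1\rvert/\sqrt2$ | $p$ |
| $\Omega=4J$ | $(0,0)$ and $(2,8J)$ | $\mu_2/2$ | $q$ |

The second row uses $\sum_\sigma e_{-\sigma}^3e_{+\sigma}=-\mu_1$. The two pairs that cross simultaneously are disjoint, so Eq. (D1) splits into two-level problems. Diagonal elements of $V$ only shift the crossing times and phases.

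Let $M\to\infty$ sufficiently slowly as $U\to0$. The last column of the table is then the Landau-Zener probability [12],

$$\exp\left[-\frac{2\pi\lambda|V_{\alpha\beta}|^2}{|(j_\alpha-j_\beta)\cos\theta|}\right].$$

The crossings are met in the order $\Omega=8J,4J,4J,8J$. Three paths return to $(0,0)$:

- staying in $(0,0)$ throughout, with amplitude of modulus $pq$;
- passing through $(2,8J)$, with modulus $p(1-q)$;
- passing through $(1,8J)$, with modulus $1-p$.

Relative to the first path, the other two carry phases $-\phi_2$ and $-\phi_1$. These consist of the dynamical phases $-\mathcal A_j/v$ and slowly varying contributions from $W$ and $Y$. The probability of $\hat\jmath=0$ is therefore the squared modulus in Eq. (8).

By unitarity, the population of $(2,8J)$ after the two inner crossings is

$$p\left[1-|q+(1-q)e^{i\phi_2}|^2\right]=4pq(1-q)\sin^2\tfrac{\phi_2}2 .$$

At the last crossing its partner $(1,0)$ is empty, so a fraction $p$ of this population keeps $\hat\jmath=2$. Inserting both probabilities into $n_R=\frac12[1+\Pr(\hat\jmath=0)-\Pr(\hat\jmath=2)]$ gives Eq. (8).

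Absent crossings correspond to $p=1$ or $q=1$. When both kinds are present, $\mathcal A_1>\mathcal A_2>0$. All oscillating terms therefore average to zero, which gives Eq. (9). ∎
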